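\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exe}{Example}[section]
\numberwithin{equation}{section}

\newcommand\harm{\mathsf{HARM}}
\newcommand\Et{\mathbf{E}}
\newcommand\Pt{\mathbf{P}}
\newcommand\Turn{\mathcal{N}}
\newcommand\av[1]{\left\langle #1\right\rangle}
\DeclareMathOperator\br{br}
\DeclareMathOperator\hausd{dim_H}

\title{Dimension Drop and Rigidity for Transient Random Walks on Unimodular Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

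\begin{document}
\maketitle

\begin{abstract}
We determine when harmonic measure has a dimension drop on a unimodular random tree, without any independence or mixing assumption. If the degrees are at least three, the drop occurs for every transient $\lambda$-biased random walk, unless the tree is biregular. If smaller degrees are allowed, it occurs for all but at most five values of $\lambda$, unless the core of the tree is an evenly subdivided biregular tree. Exceptional values do exist. For walks in a random environment we give a necessary and sufficient condition. The proof perturbs an invariant measure along the cycles of the non-backtracking graph of the tree. We also obtain a spectral formula for the dimension of the boundary.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60J50, 60K37, 37A50; secondary 05C81, 28A78, 60J80.

\section*{Introduction}

A transient random walk on an infinite rooted tree $T$ selects a ray, that is, an infinite non-backtracking path from the root. The law of this ray is the \emph{harmonic measure}. It lives on the set $\partial T$ of all rays, in which two rays that share exactly $n$ edges are at distance $e^{-n}$. There is a \emph{dimension drop} when harmonic measure is carried by a set of smaller Hausdorff dimension than $\partial T$. On a regular tree there is no drop. One expects a drop on any tree that is statistically homogeneous without being truly symmetric.

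On Galton-Watson trees this was proved by Lyons, Pemantle and Peres, for the simple random walk in \cite{LPP95} and for $\lambda$-biased walks in \cite{LPP96}. Rousselin extended it to random lengths \cite{RouA} and to random environments \cite{RouB}. These proofs use the branching property to compare harmonic measure with a limit uniform measure. At the other extreme lie the universal covers of finite graphs. There, Kaimanovich asked when the harmonic, visibility and Patterson measure classes can coincide, and Lyons \cite{Lyons94} gave an almost complete answer. For more general stationary models the dimension is known to be an entropy divided by a speed \cite{Kai,Sak}, but this formula does not say whether it drops.

In this work we answer the question for \emph{unimodular random trees} \cite{AL}. This class contains the universal covers of finite graphs, Galton-Watson trees (with a modified root), and every tree that is a local weak limit of finite graphs. Let $T$ be such a tree, with root $o$, and assume it is ergodic. Then $\hausd\partial T$ is a constant, which we write $\log m$. The $\lambda$-biased walk gives weight $\lambda$ to the parent of its position and weight $1$ to each child. It is transient for $\lambda<m$, and we denote its harmonic measure by $\harm^\lambda_T$.

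Finite bushes have no effect on harmonic measure, so we consider the \emph{core} of $T$, the union of its bi-infinite paths. A \emph{branch vertex} is a vertex of degree at least three in the core. A \emph{segment} is a path that joins two branch vertices and contains no other. We call the core \emph{homogeneous} if it is obtained from a biregular (possibly regular) tree by replacing all the edges by paths of one and the same length.

\begin{mainthm}[Dimension drop and rigidity]\label{thm:main}
Let $T$ be an ergodic unimodular random tree with $\Et[\deg o]<\infty$ and $1<m<\infty$. For each $\lambda\in(0,m)$, the measure $\harm^\lambda_T$ is almost surely exact-dimensional, and its dimension is the constant $d_\lambda$ given by \eqref{eq:dlambda}. If the core is homogeneous, then $d_\lambda=\log m$ for all $\lambda$. Otherwise:
\begin{enumerate}
\item[(i)] $d_\lambda<\log m$ for all $\lambda\in(0,m)$, with at most five exceptions.
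\item[(ii)] There is no exception if all the segments have the same length, in particular if all the degrees are at least three. There is also none if $T$ has arbitrarily long segments whose endpoints have bounded degrees.
\item[(iii)] If the degrees lie between $3$ and $D$, then, for some $c(D)>0$,
\[
\log m-d_1\ \geq\ c(D)\,\Pt(\text{the neighbours of $o$ do not all have the same degree}).
\]
\end{enumerate}
\end{mainthm}

The two cases of (ii) cover all supercritical Galton-Watson trees of finite mean, so the theorem contains the dimension drop of \cite{LPP95,LPP96}. The exceptions in (i) cannot be removed, as Example~\ref{ex:exotic} shows. We do not know whether the number five is optimal.

Theorem~\ref{thm:main} rests on an exact criterion, which also holds in a random environment. Give each edge a weight $\gamma>0$, and fix a real number $\kappa$ such that $\gamma+\kappa>0$ on all edges. Let the walk choose an incident edge with probability proportional to its weight, except that the edge leading to the parent counts for $\gamma+\kappa$. For $\kappa=0$ this is the random conductance model. For $\gamma\equiv1$ and $\kappa=\lambda-1$ it is the $\lambda$-biased walk. If $P$ is a segment with endpoints $x$ and $y$, let $p$ be the harmonic measure, in the tree rooted at $x$, of the rays that begin with $P$. Define $p'$ in the same way from $y$, and put
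\[
\rho(P)\coloneqq\frac{(1-p)(1-p')}{p\,p'}.
\]
We write $|P|$ for the number of edges of $P$.

\begin{mainthm}[Random environments]\label{thm:env}
Let $(T,\gamma)$ be an ergodic unimodular weighted tree with $1<m<\infty$, in which the degree of $o$ and the total weight at $o$ are integrable. Assume that the walk is transient. Its harmonic measure is almost surely exact-dimensional, with the constant dimension \eqref{eq:dim}. This dimension equals $\log m$ if and only if, almost surely, $\rho(P)^{1/|P|}$ is the same for all segments $P$. The common value is then $m^2$.

In that case the weight of each edge of the core is determined by $T$ and the other weights. In particular, the dimension drops if, given $T$, the weights are i.i.d.\ and not constant.
\end{mainthm}

The main difficulty is that there is no uniform measure to compare with. A unimodular tree need not even have a growth rate \cite{Timar,AFH}. We therefore improve on harmonic measure directly. The observation behind the proof is that, although a tree has no cycles, the graph formed by its directed edges and non-backtracking steps has many. Adding a little flow around these cycles keeps a flow rule stationary, and it raises the dimension unless the flow rule has a very special form. This shows that \emph{at most one stationary flow rule has full dimension} (Theorem~\ref{thm:full}), which is the unimodular counterpart of \cite[Theorem~7.1]{LPP95}.

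Several ingredients come from earlier work. Stationary flow rules and their entropy are due to \cite{LPP95}. The invariant measure of Section~\ref{sec:harm} is a two-sided form of the density found for Galton-Watson trees by Lin \cite{Lin} and Rousselin \cite{RouA}, after A\"id\'ekon \cite{Aid}. The flow rule of full dimension is an analogue of Parry's measure \cite{Parry}. For $\kappa=0$, our criterion says that the Green metric is proportional to the graph metric on branch vertices, as in the criterion of \cite{BHM} for hyperbolic groups. For the simple random walk on covers of finite graphs, our qualitative statements overlap with \cite{Lyons94}, and we claim no novelty for them in that case. Our weights may be arbitrarily dependent, but they are attached to undirected edges, so the general oriented environment of \cite{RouB} is not a special case.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:boundary} we give a spectral formula for $m$. As a by-product, we recover the theorem of Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH} on the existence of the growth rate, and identify this rate as $m$. Stationary flow rules are introduced in Section~\ref{sec:currents}, and the central perturbation argument is in Section~\ref{sec:full}. We apply it to harmonic measure and prove Theorem~\ref{thm:env} in Section~\ref{sec:harm}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rigid}.

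\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Trees, rays and dimensions}

All our trees are infinite and locally finite. A directed edge $e$ goes from $e^-$ to $e^+$, and $\bar e$ is its reverse. A \emph{turn at $x$} is a pair $(e,f)$ of directed edges with $e^+=f^-=x$ and $f\neq\bar e$. We then write $e\to f$.

In a rooted tree, $|x|$ is the height of $x$ and $Z_n$ is the number of vertices of height $n$. If $\theta$ is a probability measure on $\partial T$, then $\theta(x)$ is the mass of the rays through $x$, and $\hausd\theta$ is the smallest dimension of a Borel set of full measure. We call $\theta$ \emph{exact-dimensional}, of dimension $\alpha\in[0,\infty]$, if $-\frac1n\log\theta(\xi_n)\to\alpha$ for $\theta$-almost every ray $\xi$. The \emph{branching number} is $\br(T)\coloneqq\exp(\hausd\partial T)$. It does not depend on the root.

\begin{fact}[\cite{Lyons90,LP}]\label{fact:br}
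\leavevmode
\begin{enumerate}
\item[(a)] $\br(T)$ is the supremum of the $s\geq1$ for which some probability measure $\theta$ on $\partial T$ satisfies $\sup_x\theta(x)s^{|x|}<\infty$. In particular, $\br(T)\leq\liminf Z_n^{1/n}$.
\item[(b)] If $\theta$ is exact-dimensional of dimension $\alpha$, then $\hausd\theta=\alpha\leq\log\br(T)$.
\item[(c)] The $\lambda$-biased walk is transient if $\lambda<\br(T)$ and recurrent if $\lambda>\br(T)$.
\end{enumerate}
\end{fact}

\subsection{Unimodular random trees}

A \emph{weighted tree} carries positive weights $\gamma(e)=\gamma(\bar e)$. A tree without weights is given $\gamma\equiv1$. A function of the vertices, edges or turns of a weighted tree is \emph{covariant} if it is measurable and depends only on the isomorphism class of the weighted tree with these arguments marked. In particular it does not depend on the root. A set is covariant if its indicator is.

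A random rooted weighted tree $(T,o)$ is \emph{unimodular} if it satisfies the mass transport principle
\[
\Et\sum_{x\in T}F(o,x)=\Et\sum_{x\in T}F(x,o)
\]
for every covariant $F\geq0$. The identity extends to signed $F$ when both sides are finite for $|F|$. The tree is \emph{ergodic} if every event that does not depend on the root has probability $0$ or $1$. We use two standard consequences of unimodularity freely (see \cite{AL}). A covariant property that almost surely holds at the root almost surely holds at all vertices. A covariant set of vertices is almost surely empty or infinite.

From now on $T$ is ergodic and unimodular, $\Et[\deg o]<\infty$, and $m$ is the almost sure value of $\br(T)$. Except in Section~\ref{sec:boundary}, we assume that $1<m<\infty$.

For covariant functions $F$ of directed edges and $G$ of turns, we set
\[
\av{F}\coloneqq\Et\sum_{e^-=o}F(e)=\Et\sum_{e^+=o}F(e),
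\qquad
\av{G}\coloneqq\Et\sum_{(e,f)\text{ turn at }o}G(e,f).
\]
Thus $\av G$ is unchanged if we first sum $G(e,f)$ over $f$, or over $e$, and then average the resulting function of one edge.

\subsection{The core and its turn graph}

Since $m>1$, the boundary is infinite, so the core has a branch vertex. The tree $T$ is its core with finite trees attached. The \emph{turn graph} $\Turn$ has the directed edges of the core as its vertices, and the turns $e\to f$ between them as its arcs. Each vertex of $\Turn$ has an incoming and an outgoing arc.

\begin{lem}\label{lem:core}
The following hold almost surely.
\begin{enumerate}
\item[(a)] A covariant subtree is either empty or contains the core.
\item[(b)] Each edge of the core lies in a segment.
\item[(c)] The graph $\Turn$ is connected when the directions of its arcs are ignored.
\end{enumerate}
\end{lem}

\begin{proof}
If the subtree is not empty, let each vertex send unit mass to the nearest vertex of the subtree. The mass received is almost surely finite, so all components of the complement are finite. The subtree therefore contains both tails of any bi-infinite path, hence the whole path. This proves (a). Applying (a) to the convex hull of the branch vertices gives (b).

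Let $a_1,\dots,a_k$ be the edges of the core leaving a branch vertex $x$. We have $\bar a_i\to a_j$ whenever $i\neq j$. Since $k\geq3$, these arcs connect all the $a_i$ and $\bar a_i$. Every directed edge of the core points towards $x$ or away from $x$, so a path of $\Turn$ joins it to one of them.
\end{proof}

\subsection{Random walks on weighted trees}\label{sub:walk}

The walk of the introduction is the walk on an electrical network. If $e_1,\dots,e_n$ is a path from the root, the conductance of $e_n$ is
\[
\gamma(e_n)\prod_{i<n}\frac{\gamma(e_i)}{\gamma(e_i)+\kappa}.
\]
For a directed edge $e$, root the tree at $e^-$ and keep only $e$ and what lies beyond it. Let $\beta(e)$ be the effective conductance from $e^-$ to infinity in this network. It vanishes if the network is finite. Put
\[
C(e)\coloneqq\sum_{f:\,e\to f}\beta(f),\qquad S(x)\coloneqq\sum_{e^-=x}\beta(e).
\]
These functions are covariant, and $S(e^-)=\beta(e)+C(\bar e)$. The series and parallel laws give
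\begin{equation}\label{eq:rec}
\beta(e)=\frac{\gamma(e)\,C(e)}{\gamma(e)+\kappa+C(e)}.
\end{equation}

\begin{fact}[\cite{LP}; see also \cite{RouB}]\label{fact:harm}
The walk is transient if and only if $S(o)>0$. Harmonic measure is then the unit current flow. That is, the harmonic ray starts with the edge $e$ with probability $\beta(e)/S(o)$, and continues from $e$ to $f$ with probability $\beta(f)/C(e)$.
\end{fact}

\section{The Dimension of the Boundary}\label{sec:boundary}

On a Galton-Watson tree, $m$ is the mean number of children. In general it is a spectral threshold. In this section $m$ may take any value in $[1,\infty]$. For $s>1$ and a function $u$ on the vertices, let
\[
\Delta_su(x)\coloneqq(s^2+\deg x-1)\,u(x)-s\sum_{y\sim x}u(y).
\]
On a finite graph, this is the matrix of the Ihara-Bass formula \cite{Bass}, also known as the Bethe Hessian. If $g(e)\coloneqq s\,u(e^+)-u(e^-)$, direct substitution gives
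\begin{equation}\label{eq:bass}
\sum_{f:\,e\to f}g(f)=s\,g(e)-\Delta_su(e^+).
\end{equation}
For bounded covariant $u$, let $Q_s(u)\coloneqq\Et[u(o)\Delta_su(o)]$. By mass transport, the associated bilinear form is symmetric.

\begin{thm}\label{thm:spectral}
Let $s>1$. Then $s<m$ if and only if $Q_s(u)<0$ for some bounded covariant function $u$. Moreover, if the degrees are at most $D$, then almost surely
\[
\limsup_{n\to\infty}Z_n^{1/n}\leq\max\bigl(m,\sqrt{D-1}\bigr).
\]
In particular, if the left-hand side exceeds $\sqrt{D-1}$, then $Z_n^{1/n}\to m$.
\end{thm}

\begin{proof}
Suppose that $Q_s(u)<0$. This remains true if $s$ is slightly increased, so it is enough to show that $m\geq s$. Since $Q_s(|u|)\leq Q_s(u)$, we may assume $0\leq u\leq1$. On the covariant functions $t$ with values in $[0,1]$, the map $t\mapsto Q_s(\sqrt t)$ is convex, and it is continuous in $L^2(\Pt)$ by dominated convergence. By weak compactness it attains its minimum, which is negative. Let $u=\sqrt t$ now denote a minimizer, and let $A\coloneqq\{\Delta_su>0\}$. Then $u>0$ on $A$, and
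\[
Q_s(u-\varepsilon u\mathbf 1_A)=Q_s(u)-2\varepsilon\,\Et\bigl[(\mathbf 1_A\,u\,\Delta_su)(o)\bigr]+O(\varepsilon^2).
\]
So $A$ is almost surely empty. By \eqref{eq:bass}, the positive part $g_+$ of $g$ satisfies $\sum_{e\to f}g_+(f)\geq s\,g_+(e)$. As $g(e)+g(\bar e)=(s-1)(u(e^-)+u(e^+))$, there is, with positive probability, an edge $e_0$ with $g(e_0)>0$. Build a ray from $e_0$ by choosing each next edge with probability proportional to $g_+$. A path $e_0,\dots,e_n$ has probability at most $s^{-n}g_+(e_n)/g(e_0)$, and $g\leq s$. Fact~\ref{fact:br}(a) gives $m\geq s$.

Conversely, let $s<s'<m$, and choose $\theta$ with $\theta(x)=O(s'^{-|x|})$. Put
\[
v(x)\coloneqq\int s^{2|x\wedge\xi|-|x|}\,\theta(\mathrm d\xi),
\]
where $x\wedge\xi$ is the last ancestor of $x$ on $\xi$. The integrand is multiplied by $s$ on a step towards $\xi$ and by $1/s$ on any other step, so $\Delta_sv=0$. For $|x|=n$ we have $v(x)=O\bigl(\sum_{k\leq n}(s/s')^ks^{k-n}\bigr)$, which tends to $0$. Rescale $v$ so that its maximum is $v(x_0)=1$.

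Let $Mu(x)\coloneqq\min\bigl(1,\,s\sum_{y\sim x}u(y)/(s^2+\deg x-1)\bigr)$, and let $u$ be the decreasing limit of $M^n1$. Then $u$ is covariant and $u=Mu\geq v$. Hence $\Delta_su\leq0$, and $u=1$ wherever the inequality is strict. Suppose that $\Delta_su$ vanishes everywhere. The non-negative function $u-v$ is then annihilated by $\Delta_s$ and vanishes at $x_0$, so it vanishes at the neighbours of $x_0$, and so everywhere. This makes $\{u=1\}$ finite and non-empty, an event of probability zero. Therefore $Q_s(u)<0$.

For the growth bound we may assume $D\geq3$. Let $s>s_0\coloneqq\max(m,\sqrt{D-1})$. By the first part, $Q_{s_0}\geq0$. Also,
\[
\frac{Q_s(u)}s-\frac{Q_{s_0}(u)}{s_0}\geq(s-s_0)\Bigl(1-\frac{D-1}{ss_0}\Bigr)\Et[u(o)^2].
\]
So the bounded self-adjoint operator $\Delta_s$ on $L^2(\Pt)$ is at least some $c>0$. Write $\Delta_s=a-B$ with $a\coloneqq s^2+D-1$. The operator $B$ preserves positivity, so its norm is the top of its spectrum, which is at most $a-c$. Thus $u\coloneqq\sum_{k\geq0}a^{-k-1}B^k1$ is finite and positive, and $\Delta_su=1$.

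We claim that the corresponding $g$ is non-negative. Let $q\coloneqq\inf_eu(e^+)/u(e^-)$. From $\Delta_su>0$ we get $q\geq s/a>0$ and, for all $x\sim y$,
\[
\bigl(s^2+(\deg y-1)(1-sq)\bigr)u(y)\geq s\,u(x).
\]
If $sq<1$, this gives $q\bigl(s^2+(D-1)(1-sq)\bigr)\geq s$, that is, $q\geq s/(D-1)>1/s$, which is absurd. So $sq\geq1$, as claimed.

Let $G_n\geq0$ be the sum of $g$ over the edges from height $n-1$ to height $n$. By \eqref{eq:bass}, $G_{n+1}=sG_n-Z_n$, so $\sum_{n\geq1}s^{-n}Z_n\leq G_1<\infty$. This proves the bound. The last assertion follows from Fact~\ref{fact:br}(a).
\end{proof}

\section{Currents and Stationary Flow Rules}\label{sec:currents}

In this section and the next, all edges and turns belong to the core. Functions of them are extended by zero in the averages $\av{\cdot}$.

\begin{defi}
A \emph{flow rule} is a covariant function $\Theta>0$ of the turns such that $\sum_f\Theta(e,f)=1$ for every $e$. We write $\Theta_e$ for the law of the Markov chain $e=e_0\to e_1\to\cdots$ with kernel $\Theta$. It is a measure on the boundary of $T$ rooted at $e^-$.

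A \emph{circulation} is a real function $K$ of the turns such that, for every $e$,
\[
\sum_{f:\,e\to f}K(e,f)=\sum_{f:\,f\to e}K(f,e)\eqqcolon K(e).
\]
A \emph{current} is a covariant circulation $J>0$ with $\av J<\infty$. Its flow rule and its entropy are
\[
\Theta^J(e,f)\coloneqq\frac{J(e,f)}{J(e)},\qquad H(J)\coloneqq\av{-J\log\Theta^J}.
\]
A flow rule is \emph{stationary} if it is the flow rule of some current.
\end{defi}

\begin{prop}\label{prop:dim}
Let $J$ be a current and $\Theta\coloneqq\Theta^J$.
\begin{enumerate}
\item[(a)] Almost surely, all the measures $\Theta_e$ are exact-dimensional, of dimension
\[
\dim\Theta\coloneqq H(J)/\av J\in(0,\log m].
\]
\item[(b)] Let $F$ and $G$ be non-negative covariant functions of the turns. If $F(e,f)-G(e,f)=g(f)-g(e)$ for a real covariant function $g$, then $\av{JF}=\av{JG}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a weighted tree with a marked turn $(e_0,e_1)$ according to the law $F\mapsto\av{JF}/\av J$, and continue the path with the kernel $\Theta$. The isomorphism classes $Y_n$ of $(T,e_n,e_{n+1})$ form a Markov chain. It is stationary: if $\widehat F(e)\coloneqq\sum_f\Theta(e,f)F(e,f)$, the circulation property shows that $F(Y_1)$ has mean $\langle J\widehat F\rangle/\av J=\av{JF}/\av J$.

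To prove that the chain is ergodic, it suffices to consider an indicator $\varphi$ with $\varphi(Y_0)=\varphi(Y_1)$ almost surely. Since $J>0$, almost surely $\varphi(e,f)=\varphi(f,h)$ whenever $e\to f\to h$. So $\varphi$ takes a single value on all the arcs of $\Turn$ at a given vertex. By Lemma~\ref{lem:core}(c) it is constant on $\Turn$, and this constant is deterministic because $T$ is ergodic.

The ergodic theorem for non-negative functions now gives
\[
-\frac1n\sum_{i<n}\log\Theta(e_i,e_{i+1})\longrightarrow H(J)/\av J\qquad\text{almost surely.}
\]
As $J>0$, this holds from every starting edge. The limit is positive because $\Theta<1$ at branch vertices, and it is at most $\log m$ by Fact~\ref{fact:br}(b). This proves (a).

In (b), the ergodic averages of $F$ and $G$ differ by $(g(e_n)-g(e_0))/n$. By stationarity this tends to $0$ in probability.
\end{proof}

In particular every current has finite entropy. We next estimate how entropy changes under a perturbation.

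\begin{lem}\label{lem:perturb}
Let $J$ be a current, $\Theta\coloneqq\Theta^J$, $d\coloneqq\dim\Theta$ and $\psi\coloneqq-\log\Theta-d$. For every covariant circulation $K$ with $|K|\leq J/2$,
\begin{equation}\label{eq:key}
\tfrac32\av J\,(\log m-d)\ \geq\ \av{K\psi}-\av{K^2/J}.
\end{equation}
\end{lem}

\begin{proof}
The function $J'\coloneqq J+K$ is a current. Let $\Theta'$ be its flow rule. For a fixed $e$, the inequality $\log t\leq t-1$ gives
\begin{align*}
\sum_fJ'(e,f)\log\frac{\Theta'(e,f)}{\Theta(e,f)}
&=\sum_fJ'(e,f)\log\frac{J'(e,f)}{J(e,f)}+J'(e)\log\frac{J(e)}{J'(e)}\\
&\leq\Bigl(K(e)+\sum_f\frac{K(e,f)^2}{J(e,f)}\Bigr)-K(e).
\end{align*}
Hence $H(J')\geq\av{-J'\log\Theta}-\av{K^2/J}$. Since $\av{J\psi}=0$, it follows that
\[
H(J')-d\av{J'}\geq\av{K\psi}-\av{K^2/J}.
\]
By Proposition~\ref{prop:dim}, the left-hand side is at most $(\log m-d)\av{J'}$. Finally, $\av{J'}\leq\frac32\av J$.
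\end{proof}

\section{Flow Rules of Full Dimension}\label{sec:full}

On a Galton-Watson tree, the limit uniform measure is built from a function $W$ whose sum over the children of a vertex is $m$ times its value at that vertex. We do not assume that such a function exists. Instead, we construct one from any stationary flow rule without dimension drop.

\begin{thm}\label{thm:full}
\leavevmode
\begin{enumerate}
\item[(a)] Up to almost sure equality, at most one stationary flow rule has dimension $\log m$.
\item[(b)] If $\Theta$ is such a flow rule, there is a covariant function $W>0$ of the directed edges of the core such that
\[
\Theta(e,f)=\frac{W(f)}{m\,W(e)}\qquad\text{for all turns }e\to f.
\]
\item[(c)] Conversely, if a stationary flow rule has the form $W(f)/(s\,W(e))$, for a covariant $W>0$ and a constant $s$, then $s=m$ and its dimension is $\log m$.
\end{enumerate}
\end{thm}

\begin{proof}
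(a) Let $J_1$ and $J_2$ be currents whose flow rules have dimension $\log m$, and let $J\coloneqq J_1+J_2$. By Proposition~\ref{prop:dim},
\[
0\geq H(J)-H(J_1)-H(J_2)=\sum_{i=1,2}\av{J_i\log\frac{\Theta^{J_i}}{\Theta^J}}.
\]
Each term on the right is an average of relative entropies, and so is non-negative. Both terms therefore vanish, which means that $\Theta^{J_1}=\Theta^J=\Theta^{J_2}$.

(b) Let $\Theta=\Theta^J$ and $\psi\coloneqq-\log(m\Theta)$. Consider closed walks $c$ in $\Turn$ that may traverse arcs in either direction. The signed number $K_c$ of traversals of each arc is a finitely supported circulation. Put $\psi(c)\coloneqq\sum K_c\psi$. We claim that, almost surely, $\psi(c)=0$ for every $c$.

Let $\mathcal C_n$ be the set of closed walks $c$ of length at most $n$ such that:
\begin{itemize}
\item $\psi(c)>0$;
\item $J\geq1/n$ on all the arcs used by $c$;
\item the endpoints of all the directed edges visited by $c$ have degree at most $n$ in $T$.
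\end{itemize}
Reversing $c$ changes the sign of $\psi(c)$. So if the claim fails, then for some $n$ the set $\mathcal C_n$ is non-empty with positive probability. The number of walks of $\mathcal C_n$ that use a given arc is bounded in terms of $n$. Hence $\sum_{c\in\mathcal C_n}|K_c|\leq A_nJ$ for a constant $A_n$, and $K\coloneqq\sum_{c\in\mathcal C_n}K_c$ is a covariant circulation with $|K|\leq A_nJ$.

Say that $c$ is \emph{based} at the tail of its first directed edge. For each $c$, transport the terms of the sum $\psi(c)$ to the base of $c$ from the vertices where the turns are made. This is legitimate because $\av{J|\psi|}<\infty$, and it gives
\[
\av{K\psi}=\Et\sum_{c\in\mathcal C_n\text{ based at }o}\psi(c)>0.
\]
For small $\varepsilon>0$, inequality \eqref{eq:key} applied to $\varepsilon K$ reads $0\geq\varepsilon\av{K\psi}-O(\varepsilon^2)$. This contradiction proves the claim.

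Since $\Turn$ is connected, the claim provides a function $W>0$, unique up to a factor, such that $\Theta(e,f)=W(f)/(mW(e))$. It remains to choose the factor covariantly. The reversed function $\check J(e,f)\coloneqq J(\bar f,\bar e)$ is a current with the same mass as $J$. Its entropy is the average of $-J(e,f)\log\bigl(J(e,f)/J(f)\bigr)$, which equals $H(J)$ by Proposition~\ref{prop:dim}(b). By (a), its flow rule is $\Theta$. Replacing $J$ by $J+\check J$, we may thus assume that $J(e,f)=J(\bar f,\bar e)$, and hence $J(e)=J(\bar e)$. Then $J(e)\Theta(e,f)=J(f)\Theta(\bar f,\bar e)$, that is,
\[
\frac{J(e)}{W(e)W(\bar e)}=\frac{J(f)}{W(f)W(\bar f)}\qquad\text{whenever }e\to f.
\]
This ratio is therefore constant on $\Turn$. Exactly one choice of the factor makes it equal to $1$, and with this choice $W$ is covariant.

(c) By Proposition~\ref{prop:dim}(b), the dimension is $\log s$. So $1<s\leq m$. For $x$ in the core, put $u(x)\coloneqq\sum_{e^-=x}W(e)$. Since $\sum_{e\to f}W(f)=sW(e)$, an edge $e$ of the core leaving $x$ satisfies
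\[
u(e^+)=sW(e)+W(\bar e),\qquad sW(\bar e)=u(x)-W(e).
\]
Summing over the $k$ such edges gives $s\sum_eu(e^+)=(s^2+k-1)u(x)$. Extend $u$ to $T$ by dividing it by $s$ at each step away from the core. Then $u$ is positive and covariant, and $\Delta_su=0$.

For a bounded covariant function $v$, we have
\[
2v(x)v(y)\leq v(x)^2\frac{u(y)}{u(x)}+v(y)^2\frac{u(x)}{u(y)}.
\]
By mass transport, $Q_s(v)\geq\Et[v(o)^2\Delta_su(o)/u(o)]=0$. Theorem~\ref{thm:spectral} now gives $m\leq s$.
\end{proof}

\section{An Invariant Current for the Harmonic Flow Rule}\label{sec:harm}

We now work under the assumptions of Theorem~\ref{thm:env}, with the notation of Section~\ref{sub:walk}.

\begin{lem}\label{lem:pos}
Almost surely, for every directed edge $e$ of the core, both $\beta(e)$ and $C(e)$ are strictly larger than $\max(0,-\kappa)$.
\end{lem}

\begin{proof}
Call a directed edge $e$ of $T$ \emph{live} if $\beta(e)>0$. By \eqref{eq:rec}, $e$ is live if and only if $e\to f$ for some live $f$. By transience there is an infinite path of live edges. It eventually points away from any given vertex, so a live edge leaves every vertex.

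The edges that are live in both directions form a covariant subtree, since any edge between two of them has the same property. Suppose that this subtree is empty. Then exactly one live edge $a$ leaves each vertex $x$, since a second one would make $\bar a$ live. All the edges entering $x$, other than $\bar a$, are live. Let each vertex of the core send unit mass along its live edge, which stays in the core. A vertex of degree $k$ in the core receives mass $k-1$. By mass transport there is no branch vertex, a contradiction. So, by ergodicity and Lemma~\ref{lem:core}(a), $\beta$ and $C$ are positive on the core.

Now let $\kappa<0$. A single ray with weights $\gamma_1,\gamma_2,\dots$ has resistance
\[
\sum_{n\geq1}\frac1{\gamma_n}\prod_{i<n}\Bigl(1-\frac{|\kappa|}{\gamma_i}\Bigr)\leq\frac1{|\kappa|},
\]
as the sum telescopes. By Rayleigh monotonicity, $\beta\geq|\kappa|$ on the core. Hence $C(e)\geq2|\kappa|$ if $e^+$ is a branch vertex. By \eqref{eq:rec},
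\[
\kappa+\beta(e)=\frac{(\kappa+\gamma(e))(\kappa+C(e))}{\gamma(e)+\kappa+C(e)},
\]
so the strict inequality propagates backwards along each segment.
\end{proof}

The \emph{harmonic flow rule} $\Theta(e,f)\coloneqq\beta(f)/C(e)$ is therefore a flow rule in the sense of Section~\ref{sec:currents}.

\begin{prop}\label{prop:harm}
The function
\[
J(e,f)\coloneqq\frac{\beta(\bar e)\,\beta(f)}{\kappa+S(e^+)}
\]
is a current whose flow rule is $\Theta$. It satisfies
\begin{equation}\label{eq:J}
J(e)=\frac{\gamma(e)\,C(e)C(\bar e)}{C(e)C(\bar e)+(\gamma(e)+\kappa)\bigl(\kappa+C(e)+C(\bar e)\bigr)}\leq\gamma(e).
\end{equation}
Harmonic measure is almost surely exact-dimensional, of dimension
\begin{equation}\label{eq:dim}
\dim\Theta=\frac1{\av J}\av{J\log\Bigl(1+\frac{\kappa+C}{\gamma}\Bigr)}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pos}, $J$ is positive. The sums of $J$ over the arcs leaving $e$ and over those entering $e$ are, respectively,
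\[
\frac{\beta(\bar e)\,C(e)}{\kappa+\beta(\bar e)+C(e)}
\qquad\text{and}\qquad
\frac{\beta(e)\,C(\bar e)}{\kappa+\beta(e)+C(\bar e)}.
\]
By \eqref{eq:rec}, both equal the fraction in \eqref{eq:J}. So $J$ is a circulation, and $J(e,f)/J(e)=\beta(f)/C(e)$. Lemma~\ref{lem:pos} gives $J(e)\leq\gamma(e)$, whence $\av J<\infty$.

By Fact~\ref{fact:harm}, the harmonic ray goes to the core, chooses a first edge $e$ there, and then has law $\Theta_e$. So Proposition~\ref{prop:dim}(a) applies to it. Formula \eqref{eq:dim} follows from Proposition~\ref{prop:dim}(b), because
\[
-\log\Theta(e,f)=\log\Bigl(1+\frac{\kappa+C(e)}{\gamma(e)}\Bigr)+\log\beta(e)-\log\beta(f).\qedhere
\]
\end{proof}

For a transient $\lambda$-biased walk, this reads
\begin{equation}\label{eq:dlambda}
d_\lambda=\frac{\av{J\log(\lambda+C)}}{\av J},
\qquad
J(e)=\frac{C(e)C(\bar e)}{(\lambda+C(e))(\lambda+C(\bar e))-\lambda}.
\end{equation}
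In particular $\log\lambda<d_\lambda\leq\log m$. So the walk is transient exactly when $\lambda<m$, and $\log m$ is always the supremum of the dimensions of stationary flow rules.

\begin{proof}[Proof of Theorem~\ref{thm:env}]
The first assertion is Proposition~\ref{prop:harm}. Let $P=(e_1,\dots,e_L)$ be a segment from $x$ to $y$. We have $p=\beta(e_1)/S(x)$ and $p'=\beta(\bar e_L)/S(y)$, so
\begin{equation}\label{eq:rho}
\rho(P)=\frac{C(e_L)\,C(\bar e_1)}{\beta(e_1)\,\beta(\bar e_L)}.
\end{equation}

Suppose that $\dim\Theta=\log m$, and take $W$ from Theorem~\ref{thm:full}(b). For every turn, $\beta(f)/W(f)=C(e)/(mW(e))$. At a branch vertex $z$, the turns connect all the incoming and outgoing edges. So there is a number $a_z$ such that $\beta=a_zW$ on the edges leaving $z$ and $C=m\,a_zW$ on those entering $z$. Inside a segment $\Theta=1$, so $W$ is multiplied by $m$ at each step. Hence
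\[
\rho(P)=m^2\,\frac{W(e_L)\,W(\bar e_1)}{W(e_1)\,W(\bar e_L)}=m^{2L}.
\]

Conversely, suppose that $\rho(P)=s^{2|P|}$ for all $P$. By ergodicity $s$ is deterministic. On each directed segment as above, define
\[
W(e_i)\coloneqq s^{i-1}\,\frac{\beta(e_1)}{\sqrt{\kappa+S(x)}}.
\]
The circulation $J$ is constant along $P$, so
\[
\frac{\beta(e_1)\,C(\bar e_1)}{\kappa+S(x)}=\frac{\beta(\bar e_L)\,C(e_L)}{\kappa+S(y)}.
\]
Together with \eqref{eq:rho}, this gives
\[
\frac{C(e_L)}{\sqrt{\kappa+S(y)}}=\sqrt{\rho(P)}\;W(e_1)=s\,W(e_L).
\]
Thus $\Theta(e,f)=W(f)/(sW(e))$ for the turns at branch vertices, and this is clear for the other turns. By Theorem~\ref{thm:full}(c), $s=m$ and $\dim\Theta=\log m$.

Finally, vary the weight of one edge of $P$ and keep the rest fixed. The numerator of \eqref{eq:rho} does not change. The right-hand side of \eqref{eq:rec} is strictly increasing in $\gamma$ and in $C$, as long as $\gamma+\kappa>0$ and $C>\max(0,-\kappa)$. So $\rho(P)$ is strictly decreasing in this weight, and at most one value of it gives $\rho(P)=m^{2L}$.
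\end{proof}

\section{Rigidity for Biased Random Walks}\label{sec:rigid}

From now on $\gamma\equiv1$ and $\kappa=\lambda-1$. Write $[L]_\lambda\coloneqq1+\lambda+\dots+\lambda^{L-1}$. Iterating \eqref{eq:rec} along a segment $(e_1,\dots,e_L)$ gives
\begin{equation}\label{eq:seg}
\frac1{\beta(e_1)}=[L]_\lambda+\frac{\lambda^L}{C(e_L)}.
\end{equation}
We first show that exceptional values of $\lambda$ exist.

\begin{exe}\label{ex:exotic}
Consider the tree with three types of branch vertices, as follows. A vertex of type I has $5$ segments of length $1$ leading to type II and $17$ segments of length $2$ leading to type III. Types II and III have degrees $7$ and $289$, and all their segments lead to type I. This tree covers a finite graph: take $7\cdot289$ vertices of type I, partition them $5$ times into groups of $7$ and $17$ times into groups of $289$, join each group to a new vertex by paths of the required length, and keep one component. Rooted above a uniform vertex of that graph, the tree is unimodular and ergodic.

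For $\lambda=1$, the following values satisfy \eqref{eq:seg} and the definition of $C$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccc}
\text{segment}&\mathrm{I}\to\mathrm{II}&\mathrm{II}\to\mathrm{I}&\mathrm{I}\to\mathrm{III}&\mathrm{III}\to\mathrm{I}\\\hline
\beta(e_1)&83/98&83/90&415/833&415/864\\
C(e_L)&83/15&83/7&415/3&415/34\\
p&1/15&1/7&2/51&1/289
\end{array}
\]
They are the true conductances, because this system of four equations has only one positive solution. Indeed, if the largest ratio between two solutions were $t>1$, then \eqref{eq:seg} would make all four ratios smaller than $t$. The two kinds of segments have
\[
\rho=14\cdot6=84\qquad\text{and}\qquad\rho=\tfrac{49}2\cdot288=84^2.
\]
By Theorem~\ref{thm:env}, $m=\sqrt{84}$ and $d_1=\log m$, although the tree is not homogeneous.
\end{exe}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exact dimensionality and \eqref{eq:dlambda} follow from Fact~\ref{fact:br}(c) and Proposition~\ref{prop:harm}. Let $k(x)$ denote the degree of $x$ in the core. If the core is homogeneous, then $p=1/k(x)$ and $p'=1/k(y)$ by symmetry. So $\rho(P)^{1/|P|}$ is constant, and $d_\lambda=\log m$ by Theorem~\ref{thm:env}. Assume from now on that the core is not homogeneous.

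Suppose that $d_\lambda=\log m$. Take a segment of length $L$ from $x$ to $y$, and put $R\coloneqq1/S(x)$ and $R'\coloneqq1/S(y)$. Equation \eqref{eq:seg}, in the two directions, reads
\[
\frac Rp=[L]_\lambda+\frac{\lambda^LR'}{1-p'},\qquad
\frac{R'}{p'}=[L]_\lambda+\frac{\lambda^LR}{1-p}.
\]
We eliminate $R'$ and use $(1-p)(1-p')=m^{2L}pp'$ to obtain
\begin{equation}\label{eq:R}
R\,\bigl(1-(\lambda/m)^{2L}\bigr)=[L]_\lambda\bigl(p+(1-p)\,m^{-2L}\lambda^L\bigr).
\end{equation}

\emph{Proof of (ii).} Let $d_\lambda=\log m$. The right-hand side of \eqref{eq:R} is strictly increasing in $p$, since $\lambda<m^2$. If all segments have length $L$, it follows that all the segments at $x$ have the same $p$, namely $1/k(x)$. Then $(k(x)-1)(k(y)-1)=m^{2L}$ for every segment. So the core is homogeneous, a contradiction.

In general, $\beta\leq1$, so \eqref{eq:rho} and \eqref{eq:seg} give
\[
m^{2L}=\bigl(\lambda^L+[L]_\lambda C(e_L)\bigr)\bigl(\lambda^L+[L]_\lambda C(\bar e_1)\bigr)\leq L^2\max(1,\lambda)^{2L}\,k(x)k(y).
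\]
As $m>\max(1,\lambda)$, this fails for long segments whose endpoints have bounded degrees.

\emph{Proof of (i).} Suppose that $d_\lambda=\log m$ for six values of $\lambda$ in $(0,m)$. By Theorem~\ref{thm:full}(a), the six harmonic flow rules coincide. At a branch vertex, the flow rule determines the ratios of the outgoing values of $\beta$. Hence the numbers $p$ are the same for the six values of $\lambda$.

Consider two segments leaving the same vertex $x$, with data $(L_1,p_1)$ and $(L_2,p_2)$, and define the polynomials
\[
F_i(z)\coloneqq(1-z^{L_i})\bigl(p_i+(1-p_i)m^{-2L_i}z^{L_i}\bigr),\qquad
G_i(z)\coloneqq1-(z/m)^{2L_i}.
\]
Let $\Pi\coloneqq F_1G_2-F_2G_1$. The polynomial $\Pi(z)/(1-z)$ vanishes at $m$, and by \eqref{eq:R} it vanishes at the six values of $\lambda$. So $\Pi$ has at least eight positive roots, counted with multiplicity. But the only exponents that can occur in $\Pi$ are
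\[
0,\quad L_1,\quad L_2,\quad 2L_1,\quad 2L_2,\quad 2L_1+L_2,\quad L_1+2L_2,\quad 2L_1+2L_2.
\]
By Descartes' rule of signs, a non-zero polynomial with at most eight monomials has at most seven positive roots. Therefore $F_1/G_1=F_2/G_2$ identically.

Taking $z=0$ gives $p_1=p_2$. This holds for every pair of segments at every branch vertex, so all the numbers $p$ and $p'$ are at most $1/3$. Put $b_i\coloneqq(1-p_i)m^{-2L_i}/p_i=p_i'/(1-p_i')\leq1/2$. Near $z=0$,
\[
F_i(z)/G_i(z)=p_i\bigl(1-(1-b_i)z^{L_i}+O(z^{2L_i})\bigr),
\]
so $L_1=L_2$. All the segments thus have the same length, and (ii) gives a contradiction.

\emph{Proof of (iii).} Here $\lambda=1$, and every segment is a single edge. Comparison with the binary tree gives $1/2\leq\beta\leq1$. Hence $J\geq1/(4D)$ on turns, and $\av J\leq D$ by \eqref{eq:J}. For an undirected edge $a=\{e,\bar e\}$, we have $\rho(a)=(1+C(e))(1+C(\bar e))\in[4,D^2]$. Put
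\[
\varphi(a)\coloneqq\log\rho(a)-2d_1,\qquad V\coloneqq\Et\sum_{a\ni o}\varphi(a)^2,
\]
and note that $|\varphi|\leq2\log D$.

Choose two distinct edges $f$ and $g$ with $e\to f$ and $e\to g$. Give the value $1/2$ to the turns $(e,f)$, $(e,g)$, $(\bar f,\bar e)$ and $(\bar g,\bar e)$, and the value $-1/2$ to $(\bar f,g)$ and $(\bar g,f)$. Do the same at the other end of $a$, and average over all the choices. The result is a circulation $K_a$, bounded by $1$ and supported on the turns at the two ends of $a$. It satisfies $K_a(e)=K_a(\bar e)=1$, and $K_a(h)=0$ for every other directed edge $h$. The function $\psi$ of Lemma~\ref{lem:perturb} is here $\psi(h,h')=\log C(h)-\log\beta(h')-d_1$, so $\sum K_a\psi=\varphi(a)$.

Let $\varepsilon\coloneqq1/(16D^4)$ and $K\coloneqq\varepsilon\sum_a\varphi(a)K_a$. This is a covariant circulation with $|K|\leq2\varepsilon D\log D\leq J/2$. Mass transport gives $\av{K\psi}=\varepsilon V/2$, and the Cauchy-Schwarz inequality gives $\av{K^2/J}\leq4D^4\varepsilon^2V=\varepsilon V/4$. By \eqref{eq:key},
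\begin{equation}\label{eq:gap}
\log m-d_1\geq\frac V{96D^5}.
\end{equation}

Now suppose that $|\varphi|\leq\eta$ on all the edges incident to a neighbour of $o$. The implied constants below depend only on $D$. If $a=\{e,\bar e\}$ and $e^-=x$, then $1+C(e)=1/(1-\beta(e))$ and $C(\bar e)=S(x)-\beta(e)$, so
\[
\beta(e)=1-\frac{S(x)}{\rho(a)-1}.
\]
Thus, if $x$ is $o$ or one of its neighbours, the values of $\beta$ on the edges leaving $x$ differ by $O(\eta)$, and $C(\bar e)/\beta(e)=\deg x-1+O(\eta)$. By \eqref{eq:rho}, every neighbour $y$ of $o$ satisfies
\[
(\deg o-1)(\deg y-1)=\exp(2d_1)+O(\eta).
\]
If $\eta=\eta(D)$ is small enough, these integers are all equal. By Markov's inequality and mass transport, the probability that the neighbours of $o$ do not all have the same degree is therefore at most
\[
\eta^{-2}\,\Et\sum_{y\sim o}\sum_{a\ni y}\varphi(a)^2\leq D\eta^{-2}V.
\]
Combining this with \eqref{eq:gap} completes the proof.
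\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} M.~Ab\'ert, M.~Fr\k{a}czyk and B.~Hayes. Growth dichotomy for unimodular random rooted trees. arXiv preprint, 2023.

\bibitem{Aid} E.~A\"id\'ekon. Speed of the biased random walk on a Galton-Watson tree. \emph{Probab. Theory Related Fields} 159 (2014), 597--617.

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{Bass} H.~Bass. The Ihara-Selberg zeta function of a tree lattice. \emph{Internat. J. Math.} 3 (1992), 717--797.

\bibitem{BHM} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu. Harmonic measures versus quasiconformal measures for hyperbolic groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011), 683--721.

\bibitem{Kai} V.~A.~Kaimanovich. Hausdorff dimension of the harmonic measure on trees. \emph{Ergodic Theory Dynam. Systems} 18 (1998), 631--660.

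\bibitem{Lin} S.~Lin. Harmonic measure for biased random walk in a supercritical Galton-Watson tree. arXiv:1707.01811.

\bibitem{Lyons90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{Lyons94} R.~Lyons. Equivalence of boundary measures on covering trees of finite graphs. \emph{Ergodic Theory Dynam. Systems} 14 (1994), 575--597.

\bibitem{LPP95} R.~Lyons, R.~Pemantle and Y.~Peres. Ergodic theory on Galton-Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 593--619.

\bibitem{LPP96} R.~Lyons, R.~Pemantle and Y.~Peres. Biased random walks on Galton-Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Parry} W.~Parry. Intrinsic Markov chains. \emph{Trans. Amer. Math. Soc.} 112 (1964), 55--66.

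\bibitem{RouA} P.~Rousselin. Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton-Watson trees. arXiv:1708.06965.

\bibitem{RouB} P.~Rousselin. Dimension drop for transient random walks on Galton-Watson trees in random environments. arXiv:1711.07920.

\bibitem{Sak} K.~Sakamoto. Dimension formula for harmonic measures in invariant random graphs on Gromov hyperbolic spaces. arXiv:2403.11406.

\bibitem{Timar} \'A.~Tim\'ar. A stationary random graph of no growth rate. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 1161--1164.

\end{thebibliography}
\end{document}
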